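\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\KSg}{\mathsf{KSg}}
\newcommand{\SKS}{\mathsf{SKS}}
\newcommand{\SKSg}{\mathsf{SKSg}}
\newcommand{\xSKSg}{\mathsf{xSKSg}}
\newcommand{\sSKSg}{\mathsf{sSKSg}}
\newcommand{\Fr}{\mathsf{Frege}}
\newcommand{\xFr}{\mathsf{xFrege}}
\newcommand{\sFr}{\mathsf{sFrege}}
\newcommand{\Ge}{\mathsf{Gentzen}}
\newcommand{\St}{\mathsf S}
\newcommand{\fff}{\mathsf f}
\newcommand{\ttt}{\mathsf t}
\newcommand{\iD}{\mathsf i{\downarrow}}
\newcommand{\wD}{\mathsf w{\downarrow}}
\newcommand{\cD}{\mathsf c{\downarrow}}
\newcommand{\iU}{\mathsf i{\uparrow}}
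\newcommand{\wU}{\mathsf w{\uparrow}}
\newcommand{\cU}{\mathsf c{\uparrow}}
\newcommand{\swi}{\mathsf s}
\newcommand{\med}{\mathsf m}
\newcommand{\Ord}[1]{\mathsf O(#1)}
\newcommand{\size}[1]{\lvert#1\rvert}
\newcommand{\by}[1]{\overset{#1}{\Longrightarrow}}

\begin{document}

\title[On the Proof Complexity of Deep Inference: A Simpler Proof]{On the Proof Complexity of Deep Inference:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two results of Bruscoli and Guglielmi: 1) the calculus of structures is polynomially equivalent to Frege systems, and stays so when extension or substitution is added to both; 2) its analytic fragment polynomially simulates analytic Gentzen systems and is exponentially more efficient on Statman tautologies. The order of free lattices lets us handle equality, contexts and replacement by one construction. The two substantial theorems that the original proof imports, Statman's lower bound and the simulation of substitution by extension, are proved along the way.
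\end{abstract}

\maketitle

\section{Introduction}

In \emph{deep inference}, a rule may rewrite any subformula of a formula, however far it is from the root. The basic formalism is the \emph{calculus of structures}, or \emph{CoS} \cite{Gug07}. Its systems for classical logic are $\SKS$ and $\SKSg$, with analytic fragments $\KS$ and $\KSg$ \cite{BT01,Bru04}. Bruscoli and Guglielmi \cite{BG09} proved the following theorem about them, in two parts:
\begin{itemize}
\item $\SKS$ and $\SKSg$ are polynomially equivalent to Frege systems, and the four systems obtained by adding extension or substitution to $\SKSg$ or to Frege are polynomially equivalent to one another;
\item $\KS$ and $\KSg$ polynomially simulate analytic Gentzen, and Statman tautologies have $\KS$ proofs of quadratic size, while their analytic Gentzen proofs grow exponentially.
\end{itemize}
We prove both parts in full (Corollaries~\ref{CorFrege} and \ref{CorExt} for the first, and \ref{CorSep} for the second). The only fact we take from elsewhere is the completeness of the cut-free sequent calculus. In this picture of the theorem, an arrow goes from a system to one that it polynomially simulates, and arrow~1 cannot be reversed:
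\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}ccc}
\KS&\SKSg&\xSKSg&\overset{4}{\longleftrightarrow}&\sSKSg\\
{\scriptstyle1}\big\downarrow&{\scriptstyle2}\big\updownarrow&
{\scriptstyle2}\big\updownarrow&&{\scriptstyle3}\big\updownarrow\\
\text{analytic }\Ge&\Fr&\xFr&&\sFr
\end{array}
\]

The proof in \cite{BG09} simulates the equality rule of CoS by sorting formulae into a canonical form and carrying each sorting step through its context. It then relies on two external theorems. One is Statman's lower bound \cite{Sta78}. The other is the simulation of substitution Frege by extended Frege, due to Dowd and to Kraj\'i\v cek and Pudl\'ak \cite{KP89}.

Parts of the picture have since been proved in other ways. Novakovi\'c and Stra\ss burger \cite{NS15} obtain arrow~3 directly, and they and Stra\ss burger \cite{Str12} relate extension and substitution in the absence of cut. Das \cite{Das15} separates $\KS$ from analytic Gentzen by rewriting atomic flows: superpolynomially through truth tables, and exponentially through lower bounds for the pigeonhole principle. Barrett and Guglielmi \cite{BaG22} prove Statman tautologies without cut in a language enriched with decision trees.

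Our proof needs no canonical forms, no flows and no new connectives. Following the numbers in the picture, it goes as follows.
\begin{enumerate}
\item Each disjunct of a Statman tautology is produced by six rule instances, where \cite{BG09} spends $6n-1$ to pass from the $n$th tautology to the next (Theorem~\ref{ThUpper}). The lower bound is one induction, in which a partial assignment grows and the proof is left untouched (Theorem~\ref{ThLower}).
\item The equations of CoS are lattice laws, and a lattice inequality can be proved by going through pairs of subformulae (Lemma~\ref{LemMain}). This simulates $\SKSg$ in Frege with size $\Ord{n^3}$, against $\Ord{n^5}$ in \cite{BG09} (Theorem~\ref{ThToFrege}).
\item By the same lemma, a single substitution leads from $\gamma$ to $\gamma\wedge\gamma\sigma$, which is all that arrow~3 requires (Theorem~\ref{ThSub}).
\item By the same lemma again, extension simulates substitution (Theorem~\ref{ThExtSub}). The theorem of Dowd, Kraj\'i\v cek and Pudl\'ak thus becomes a consequence.
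\end{enumerate}
The lattice order is Whitman's \cite{Whi41}. Some steps of the original proof were already short; we keep their ideas, and credit these and other borrowed ideas where they appear.

Section~\ref{SectPrel} fixes the definitions. Sections~\ref{SectGentzen}, \ref{SectFrege} and \ref{SectExt} deal with Gentzen systems, Frege systems and the extended systems, in this order. Section~\ref{SectOpen} mentions two open problems.

\section{Preliminaries}\label{SectPrel}

\begin{definition}
A proof system \emph{p-simulates} another if proofs in the second can be turned, in polynomial time, into proofs of the same tautologies in the first. Systems that p-simulate each other are \emph{p-equivalent}.
\end{definition}

Each construction below runs in time polynomial in the sizes of its input and output, so we only estimate sizes.

\begin{definition}
\emph{Formulae} are built by $\vee$ and $\wedge$ from the \emph{units} $\fff$, $\ttt$ and the \emph{literals} $a$, $\bar a$, where $a$ is a \emph{variable}. We write $\equiv$ for syntactic identity, and $\circ$ for either connective. The \emph{dual} $\bar\alpha$ of $\alpha$ results from swapping $\vee$ with $\wedge$, $\fff$ with $\ttt$, and $a$ with $\bar a$. The \emph{size} $\size\alpha$ counts occurrences of units and literals. A \emph{context} $\xi\{\ \}$ is a formula with one hole. A \emph{substitution} $\sigma$ simultaneously replaces each $a$ by a formula $a\sigma$, and each $\bar a$ by the dual of $a\sigma$. The empty conjunction is $\ttt$ and the empty disjunction is $\fff$. \emph{Equality} $=$ is the least congruence that makes $\vee$ and $\wedge$ associative and commutative and satisfies
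\[
\alpha\vee\fff=\alpha,\qquad\alpha\wedge\ttt=\alpha,\qquad
\ttt\vee\ttt=\ttt,\qquad\fff\wedge\fff=\fff.
\]
\end{definition}

\begin{definition}
CoS has six \emph{structural} rules, and the rules \emph{switch} and \emph{medial}:
\begin{gather*}
\iD\,\frac{\ttt}{\alpha\vee\bar\alpha}\qquad
\wD\,\frac{\fff}{\alpha}\qquad
\cD\,\frac{\alpha\vee\alpha}{\alpha}\qquad
\iU\,\frac{\alpha\wedge\bar\alpha}{\fff}\qquad
\wU\,\frac{\alpha}{\ttt}\qquad
\cU\,\frac{\alpha}{\alpha\wedge\alpha}\\[1ex]
\swi\,\frac{\alpha\wedge(\beta\vee\gamma)}{(\alpha\wedge\beta)\vee\gamma}\qquad\qquad
\med\,\frac{(\alpha\wedge\beta)\vee(\gamma\wedge\delta)}{(\alpha\vee\gamma)\wedge(\beta\vee\delta)}
\end{gather*}
We set $\KSg=\{\iD,\wD,\cD,\swi\}$ and $\SKSg=\KSg\cup\{\iU,\wU,\cU\}$. Systems $\KS$ and $\SKS$ result from these by adding $\med$ and making the structural rules \emph{atomic}, that is, requiring $\alpha$ to be a literal. Rule $\iU$ is the \emph{cut}. Systems without $\iU$ and $\wU$, such as $\KS$ and $\KSg$, are \emph{analytic}.

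A \emph{step} goes from a formula to an equal one, or from $\xi\{\gamma\}$ to $\xi\{\delta\}$, where $\frac\gamma\delta$ is an instance of a rule. A \emph{derivation} $\alpha\Longrightarrow\beta$ is a sequence of steps from $\alpha$ to $\beta$, and its \emph{size} is the total size of its formulae. It is a \emph{proof} of $\beta$ if $\alpha\equiv\ttt$.
\end{definition}

\begin{remark}
In \cite{BG09}, equality steps alternate with the others, which affects size by a constant factor. There are also two sorts of letters there, one for atomic rules and one for substitutions. Either sort can be renamed into the other, so we use just one.
\end{remark}

Derivations can be put into contexts, and $\SKSg$ derivations are closed under substitution. We usually leave equality steps implicit, as in
\begin{equation}\label{EqTwo}
(\phi\vee\alpha)\wedge(\beta\vee\psi)
\by{\swi}\phi\vee(\alpha\wedge(\beta\vee\psi))
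\by{\swi}\phi\vee(\alpha\wedge\beta)\vee\psi.
\end{equation}
The following reduction to atomic rules is due to Br\"unnler and Tiu \cite{BT01}.

\begin{lemma}\label{LemAtomic}
A structural rule on $\alpha$ can be derived from its atomic version, $\swi$ and\/ $\med$, in $\Ord{\size\alpha}$ steps on formulae of size $\Ord{\size\alpha}$.
\end{lemma}

\begin{proof}
We treat the down rules by induction on $\alpha$. For a unit, every instance is an equality, except $\wD$ on $\ttt$, for which we have $\fff=\fff\wedge(\fff\vee\ttt)\by{\swi}(\fff\wedge\fff)\vee\ttt=\ttt$. For $\alpha\equiv\beta\circ\gamma$ we use
\begin{gather*}
\ttt=\ttt\wedge\ttt\by{\iD,\iD}(\bar\beta\vee\beta)\wedge(\gamma\vee\bar\gamma)
\by{\swi,\swi}(\beta\wedge\gamma)\vee(\bar\beta\vee\bar\gamma),\\
\fff=\fff\circ\fff\by{\wD,\wD}\beta\circ\gamma,\qquad
(\beta\circ\gamma)\vee(\beta\circ\gamma)\by{\med\text{ or }=}
(\beta\vee\beta)\circ(\gamma\vee\gamma)\by{\cD,\cD}\beta\circ\gamma.
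\end{gather*}
The first line also covers disjunctions, on swapping $\alpha$ and $\bar\alpha$. For the up rules, reverse the derivations and dualise their formulae; this preserves $\swi$ and $\med$ up to equality.
\end{proof}

Conversely, $\med$ is derivable in $\KSg$: four weakenings turn both disjuncts of the premiss into the conclusion, and a contraction merges them.

\begin{corollary}\label{CorAtomic}
$\KS$ is p-equivalent to $\KSg$, and\/ $\SKS$ to $\SKSg$.
\end{corollary}

\section{Calculus of Structures, Analytic Gentzen and Statman Tautologies}\label{SectGentzen}

We first recall the simulation of Gentzen proofs \cite{Bru04,BG09}, and then prove the two bounds that separate the systems.

\subsection{Gentzen Proofs in the Calculus of Structures}

\begin{definition}
A \emph{sequent} is a multiset of formulae, read as their disjunction. Proofs in \emph{analytic} $\Ge$ are trees of sequents built from the \emph{axioms} $\alpha,\bar\alpha$ and $\ttt$ by the rules
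\[
\mathsf w\,\frac{\phi}{\phi,\alpha}\qquad
\mathsf c\,\frac{\phi,\alpha,\alpha}{\phi,\alpha}\qquad
{\vee}\,\frac{\phi,\alpha,\beta}{\phi,\alpha\vee\beta}\qquad
{\wedge}\,\frac{\phi,\alpha\qquad\beta,\psi}{\phi,\alpha\wedge\beta,\psi}\;.
\]
The \emph{size} of a proof is the total size of its formulae.
\end{definition}

\begin{theorem}\label{ThGentzen}
An analytic $\Ge$ proof of size $n$ can be turned into a $\KSg$ proof of size $\Ord{n^2}$ with the same conclusion.
\end{theorem}

\begin{proof}
We use induction on the tree. The axioms become $\iD$ and the empty derivation, and the rules $\mathsf w$, $\mathsf c$, $\vee$ become $\wD$, $\cD$, $=$. For $\wedge$, prove $\phi\vee\alpha$, then prove $\beta\vee\psi$ in the context $(\phi\vee\alpha)\wedge\{\ \}$, and finish with \eqref{EqTwo}. There are $\Ord n$ steps. The contexts consist of sequents from distinct nodes of the tree, so every formula has size $\Ord n$.
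\end{proof}

Analytic $\Ge$ proves every tautology \cite{TS96}, and so $\KSg$ does too.

\begin{corollary}\label{CorCompl}
If $\alpha$ logically implies $\beta$, there is an $\SKSg$ derivation $\alpha\Longrightarrow\beta$.
\end{corollary}

\begin{proof}
Take $\alpha=\alpha\wedge\ttt\by{\KSg}\alpha\wedge(\bar\alpha\vee\beta)\by{\swi}(\alpha\wedge\bar\alpha)\vee\beta\by{\iU}\beta$.
\end{proof}

\subsection{Upper and Lower Bounds for Statman Tautologies}

\begin{definition}
Given $n\ge1$, let
\begin{align*}
\alpha_k&\equiv\bar c_k\vee\bar d_k&&\text{for $1\le k\le n$},\\
\beta_k&\equiv\alpha_n\wedge\dots\wedge\alpha_{k+1}&&\text{for $0\le k<n$},\\
\theta_k&\equiv(\beta_k\wedge c_k)\wedge(\beta_k\wedge d_k)&&\text{for $1\le k<n$},
\end{align*}
and $\theta_n\equiv c_n\wedge d_n$. The $n$th \emph{Statman tautology} is $\St_n\equiv\theta_n\vee\dots\vee\theta_1\vee\alpha_1$. Omitted brackets associate to the right.
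\end{definition}

These are the formulae of \cite{BG09}, and $\size{\St_n}=2n^2+2$.

\begin{theorem}\label{ThUpper}
$\St_n$ has a $\KSg$ proof of size $\Ord{n^3}$, and a $\KS$ proof of size $\Ord{n^4}$, which is quadratic in $\size{\St_n}$.
\end{theorem}

\begin{proof}
For $1\le k<n$ we have
\begin{align*}
\bar\beta_{k-1}=\bar\beta_k\vee(c_k\wedge d_k)
&\by{\iD,\iD}\bar\beta_k\vee\bigl((\beta_k\vee\bar\beta_k)\wedge c_k\wedge(\beta_k\vee\bar\beta_k)\wedge d_k\bigr)\\
&\by{\swi,\swi}\bar\beta_k\vee\bar\beta_k\vee\bar\beta_k\vee\theta_k
\by{\cD,\cD}\bar\beta_k\vee\theta_k.
\end{align*}
Since $\bar\alpha_1$ is a disjunct of $\bar\beta_0$, we can prove $\bar\beta_0\vee\alpha_1$ by $\iD$ and $\wD$. Applying the derivation above for $k=1,\dots,n-1$ gives $\bar\beta_{n-1}\vee\theta_{n-1}\vee\dots\vee\theta_1\vee\alpha_1$. This is $\St_n$, because $\bar\beta_{n-1}\equiv\theta_n$.

The proof has $\Ord n$ steps on formulae of size $\Ord{n^2}$. Its structural rules act on subformulae of size $\Ord n$, so Lemma~\ref{LemAtomic} turns each of them into $\Ord n$ steps of $\KS$.
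\end{proof}

The lower bound is Statman's \cite{Sta78}; see also \cite[Section~5.3.2]{CK02}. Fixing one pair $c_k,d_k$ at a time is a familiar idea. We apply it to a class of sequents that is preserved upwards in a proof, so that no subproof has to be converted into a proof of $\St_{n-1}$.

\begin{theorem}\label{ThLower}
Every analytic $\Ge$ proof of\/ $\St_n$ has size at least $2^{n-1}$.
\end{theorem}

\begin{proof}
By induction on $\alpha$, an axiom $\alpha,\bar\alpha$ expands into a proof with $\size\alpha$ leaves, each of the form $a,\bar a$ or $\ttt$. So it suffices to show that a proof of $\St_n$ with only such leaves has at least $2^{n-1}$ of them.

A \emph{restriction} declares each of the indices $1,\dots,n$ true, false or free, in such a way that every true index is smaller than every free one. It \emph{refutes} $c_k$ and $d_k$ if $k$ is false, and $\bar c_k$ and $\bar d_k$ if $k$ is true. It refutes a disjunction if it refutes both disjuncts, and a conjunction if it refutes some conjunct. A sequent is \emph{tame} if each of its members is a disjunction of one or more formulae that are refuted or are among $\theta_1,\dots,\theta_n$. Giving a value to a free index preserves tameness.

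We claim that if a sequent is tame under a restriction with $u$ free indices, then each of its proofs has at least $2^u$ leaves. The theorem follows, since $\St_n$ is tame when $1$ is true and the other indices are free.

We prove the claim by induction on the proof, and we may assume $u>0$. The sequents $a,\bar a$ and $\ttt$ are not tame. If the last rule is $\mathsf w$, $\mathsf c$ or $\vee$, or if it introduces a refuted conjunction, then some premiss is tame and the induction hypothesis applies. Otherwise, the last rule introduces some $\theta_k$ where $k$ is not false.
\begin{itemize}
\item If $k$ is free, make it false. This refutes $c_k$ and $d_k$.
\item If $k$ is true, make the least free index $j$ true. This refutes $\alpha_j$, and hence $\beta_k$, because $j>k$.
\end{itemize}
In either case we have a restriction with $u-1$ free indices that refutes both conjuncts of $\theta_k$. Both premisses are tame under it, so there are at least $2\cdot2^{u-1}$ leaves.
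\end{proof}

With Theorem~\ref{ThGentzen} and Corollary~\ref{CorAtomic}, we have proved the following.

\begin{corollary}\label{CorSep}
$\KS$ and\/ $\KSg$ p-simulate analytic $\Ge$ and have an exponential speedup over it.
\end{corollary}

\section{Calculus of Structures, Frege Systems and the Lattice Order}\label{SectFrege}

\begin{definition}
We let $\Fr$ be any \emph{Frege system} over $\fff$, $\ttt$, $\vee$, $\wedge$, $\to$, $\neg$: a finite set of sound rule schemes that is implicationally complete \cite{CR79}. A \emph{derivation} is a sequence of \emph{lines}, each of which is a premiss or follows from earlier lines by an instance of a rule. A \emph{proof} has no premisses. The \emph{size} of a derivation counts all symbols in its premisses and lines. We abbreviate $(\phi\to\psi)\wedge(\psi\to\phi)$ by $\phi\leftrightarrow\psi$.
\end{definition}

Any fixed sound rule scheme has a fixed derivation in $\Fr$. An instance of it therefore costs $\Ord1$ lines, of size linear in that of the instance. We use finitely many such \emph{fixed rules} as if they were primitive.

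A CoS formula is a $\Fr$ formula once $\bar a$ is read as $\neg a$. Conversely, a $\Fr$ formula $\phi$ becomes a CoS formula $\phi^*$ if we eliminate $\to$ and push negations inwards. This translation preserves truth values and commutes with substitution. Moreover, $\phi\leftrightarrow\phi^*$ and $\neg\phi\leftrightarrow(\neg\phi)^*$ have $\Fr$ proofs of size $\Ord{\size\phi^2}$: prove them together by induction on $\phi$, with two fixed rules for each connective. From now on we identify formulae that have the same translation, such as $\neg\alpha$ and $\bar\alpha$. Our bounds absorb the quadratic cost of doing so.

For the first simulation we carry along the conjunction of all earlier lines, as is done in \cite{BG09} and in Kraj\'i\v cek's construction of tree-like Frege proofs \cite{Kra95}.

\begin{theorem}\label{ThFromFrege}
A $\Fr$ derivation of $\beta$ from $\alpha_1,\dots,\alpha_h$, of size $n$, can be turned into an $\SKSg$ derivation $\alpha_1\wedge\dots\wedge\alpha_h\Longrightarrow\beta$ of size $\Ord{n^2}$.
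\end{theorem}

\begin{proof}
For each rule of $\Fr$, use Corollary~\ref{CorCompl} to fix an $\SKSg$ derivation from the conjunction of its premisses to its conclusion. Let the given lines be $\beta_1,\dots,\beta_l$, and put $\gamma_0\equiv\alpha_1\wedge\dots\wedge\alpha_h$ and $\gamma_k\equiv\gamma_{k-1}\wedge\beta_k$. To derive $\gamma_k$ from $\gamma_{k-1}$, duplicate by $\cU$ the conjuncts from which $\beta_k$ is inferred, and apply an instance of the fixed derivation to the copies. If $\beta_k$ is a premiss, just duplicate it. Finally, $\wU$ leads from $\gamma_l$ to $\beta$. There are $\Ord l$ steps, on formulae of size $\Ord n$.
\end{proof}

For the converse we use Whitman's order on lattice terms \cite{Whi41}, with extra axioms allowed.

\begin{definition}\label{DefOrder}
Given a finite set $E$ of pairs of CoS formulae, $\le_E$ is the least reflexive relation that contains $E$ and is closed under these \emph{left} and \emph{right} clauses, where $i\in\{1,2\}$:
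\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\text{left:}&\fff\le_E\beta&
\dfrac{\alpha_1\le_E\beta\quad\alpha_2\le_E\beta}{\alpha_1\vee\alpha_2\le_E\beta}&
\dfrac{\alpha_i\le_E\beta}{\alpha_1\wedge\alpha_2\le_E\beta}\\[3ex]
\text{right:}&\alpha\le_E\ttt&
\dfrac{\alpha\le_E\beta_i}{\alpha\le_E\beta_1\vee\beta_2}&
\dfrac{\alpha\le_E\beta_1\quad\alpha\le_E\beta_2}{\alpha\le_E\beta_1\wedge\beta_2}
\end{array}
\]
We write $\le$ when $E$ is empty.
\end{definition}

\begin{remark}\label{RemMono}
From $\alpha_1\le_E\beta_1$ and $\alpha_2\le_E\beta_2$, three clauses give $\alpha_1\circ\alpha_2\le_E\beta_1\circ\beta_2$. Hence:
\begin{enumerate}
\item[(a)] $\xi\{\gamma\}\le_E\xi\{\delta\}$ whenever $\gamma\le_E\delta$;
\item[(b)] $\alpha\sigma\le_E\alpha\tau$ whenever $E$ contains $(\ell\sigma,\ell\tau)$ for every literal $\ell$ of $\alpha$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{LemEq}
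If $\alpha=\beta$ then $\alpha\le\beta$.
\end{lemma}

\begin{proof}
We first show that $\alpha\le\beta$ and $\beta\le\gamma$ imply $\alpha\le\gamma$, by induction on the total number of clauses used. If either holds by reflexivity, we are done. If the first ends with a left clause, or the second with a right clause, apply the induction hypothesis to the premisses of that clause, if any, and then apply the clause again. Otherwise both last clauses act on $\beta$. Then $\beta\equiv\beta_1\circ\beta_2$, their premisses include $\alpha\le\beta_i$ and $\beta_i\le\gamma$ for some $i$, and the induction hypothesis applies.

So $\le$ is a preorder, in which $\vee$ and $\wedge$ are join and meet, $\fff$ is least and $\ttt$ is greatest. The associated equivalence is thus a congruence whose quotient is a bounded lattice. All the equations that define $=$ hold in bounded lattices.
\end{proof}

Transitivity is not among the clauses, so only subformulae are ever compared. This is why the order is decidable in polynomial time \cite{HRB87}, and the table computed by that decision procedure is already a Frege derivation.

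\begin{lemma}\label{LemMain}
Let $\alpha\le_E\beta$, let $\eta$ be a formula, and put $m=\size\eta+\size\alpha+\size\beta$. Then $\eta\wedge\alpha\to\beta$ has a $\Fr$ derivation of size $\Ord{m^3}$ from premisses $\eta\wedge\gamma\to\delta$ with $(\gamma,\delta)\in E$.
\end{lemma}

\begin{proof}
Go through the $\Ord{m^2}$ pairs of a subformula $\alpha'$ of $\alpha$ and a subformula $\beta'$ of $\beta$, in order of increasing total size. The premisses of any clause for a pair concern earlier pairs, so we can tell at once whether $\alpha'\le_E\beta'$. If it holds, write the line $\eta\wedge\alpha'\to\beta'$. Under this reading, reflexivity and the clauses are sound rule schemes. So each line is a premiss or follows from earlier lines by a fixed rule, at cost $\Ord m$.
\end{proof}

\begin{theorem}\label{ThToFrege}
An $\SKSg$ derivation $\alpha\Longrightarrow\beta$ of size $n$ can be turned into a $\Fr$ derivation of $\beta$ from $\alpha$ of size $\Ord{n^3}$.
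\end{theorem}

\begin{proof}
Consider a step from $\alpha'$ to $\beta'$. If it is an equality, then $\alpha'\le\beta'$ by Lemma~\ref{LemEq}. If it uses a rule instance $\frac\gamma\delta$, then $\alpha'\le_{\{(\gamma,\delta)\}}\beta'$ by Remark~\ref{RemMono}(a), and $\ttt\wedge\gamma\to\delta$ is an instance of one of seven fixed tautologies. In both cases, Lemma~\ref{LemMain} with $\eta\equiv\ttt$ lets us derive $\beta'$ from $\alpha'$ in size $\Ord{(\size{\alpha'}+\size{\beta'})^3}$. The sum over all steps is $\Ord{n^3}$.
\end{proof}

The two theorems and Corollary~\ref{CorAtomic} yield the following.

\begin{corollary}\label{CorFrege}
$\SKS$, $\SKSg$ and\/ $\Fr$ are p-equivalent.
\end{corollary}

\section{Extension and Substitution}\label{SectExt}

We compare CoS with Frege under each of the two mechanisms, and then compare the mechanisms with each other.

\begin{definition}
An \emph{extension list} for $\alpha$ is a list of formulae $a_1\leftrightarrow\beta_1$, \dots, $a_h\leftrightarrow\beta_h$, where the variables $a_i$ are distinct and neither $a_i$ nor $\bar a_i$ occurs in $\beta_1,\dots,\beta_i,\alpha$. An $\xFr$ proof of $\alpha$ is a $\Fr$ derivation of $\alpha$ from such a list. An $\xSKSg$ proof of $\alpha$ is an $\SKSg$ derivation of $\alpha$ from the conjunction of such a list.
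\end{definition}

This is the usual extended Frege system, with the extension axioms moved to the front. The condition on premisses is the same for both systems, so Theorems~\ref{ThFromFrege} and \ref{ThToFrege} give the next result immediately.

\begin{theorem}\label{ThExt}
$\xSKSg$ and\/ $\xFr$ are p-equivalent.
\end{theorem}

\begin{definition}
An $\sFr$ proof is a $\Fr$ proof in which we may also infer $\alpha\sigma$ from any earlier line $\alpha$. An $\sSKSg$ proof is an $\SKSg$ proof in which we may also step from $\alpha$ to $\alpha\sigma$. Such a \emph{substitution step} acts on the whole formula, never inside a context.
\end{definition}

The difficulty is that a substitution step consumes $\alpha$, whereas an $\sFr$ proof can use $\alpha$ again. To keep the old formula, we apply $\sigma$ only under the condition that this formula is true. Substitutions defined by such a case distinction go back to L\"owenheim \cite{Low10}. A direct simulation of $\sFr$ in CoS was first given by Novakovi\'c and Stra\ss burger \cite{NS15}, and we claim no priority over them for the construction. Our point is that Lemma~\ref{LemMain} already verifies it.

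\begin{lemma}\label{LemCopy}
For every $\gamma$ and $\sigma$, we can derive $\gamma\wedge\gamma\sigma$ from $\gamma$ by one substitution step followed by an $\SKSg$ derivation of size polynomial in $\size{\gamma\wedge\gamma\sigma}$.
\end{lemma}

\begin{proof}
Step from $\gamma$ to $\gamma\tau$, where
\[
a\tau\equiv(\gamma\wedge a\sigma)\vee(\bar\gamma\wedge a)
\]
for each variable $a$ of $\gamma$. For each literal $\ell$ of $\gamma$, the formulae $\bar\gamma\wedge\ell\tau\to\ell$ and $\gamma\wedge\ell\tau\to\ell\sigma$ are instances of fixed tautologies. Apply Remark~\ref{RemMono}(b) and Lemma~\ref{LemMain}, first with $\eta\equiv\bar\gamma$ and then with $\eta\equiv\gamma$. We get polynomial-size $\Fr$ proofs of
\[
\bar\gamma\wedge\gamma\tau\to\gamma\qquad\text{and}\qquad\gamma\wedge\gamma\tau\to\gamma\sigma.
\]
From the premiss $\gamma\tau$, the first yields $\gamma$, and then the second yields $\gamma\sigma$. Theorem~\ref{ThFromFrege} turns this into a derivation $\gamma\tau\Longrightarrow\gamma\wedge\gamma\sigma$.
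\end{proof}

\begin{theorem}\label{ThSub}
$\sSKSg$ and\/ $\sFr$ are p-equivalent.
\end{theorem}

\begin{proof}
Given an $\sSKSg$ proof, keep its substitution steps and translate the other steps by Theorem~\ref{ThToFrege}.

Given an $\sFr$ proof of size $n$, proceed as in Theorem~\ref{ThFromFrege}, with $\gamma_0\equiv\ttt$. The only new case is a line $\beta_k\equiv\beta_j\sigma$ with $j<k$. We may assume that $\sigma$ fixes the variables outside $\beta_j$, so that $\size{\gamma_{k-1}\sigma}$ is $\Ord{n^2}$. Lemma~\ref{LemCopy} leads from $\gamma_{k-1}$ to $\gamma_{k-1}\wedge\gamma_{k-1}\sigma$. One conjunct of $\gamma_{k-1}\sigma$ is $\beta_k$, and deleting the others by $\wU$ leaves $\gamma_k$. Each of the at most $n$ lines thus has a cost polynomial in $n$.
\end{proof}

In the last proof, the first half is the argument of Cook and Reckhow \cite{CR79}, in the form it takes in \cite{BG09}. The second half uses fresh copies of the variables, an idea found in \cite{KP89,Str12}. It is short because a CoS proof is a single chain of formulae.

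\begin{theorem}\label{ThExtSub}
$\xSKSg$ and\/ $\sSKSg$ are p-equivalent.
\end{theorem}

\begin{proof}
Take an $\xSKSg$ proof $\varepsilon\Longrightarrow\alpha$, where $\varepsilon$ is the conjunction of the formulae $\varepsilon_i\equiv a_i\leftrightarrow\beta_i$. It gives a proof
\[
\ttt\by{\iD}\bar\varepsilon\vee\varepsilon\Longrightarrow\bar\varepsilon_1\vee\dots\vee\bar\varepsilon_h\vee\alpha.
\]
For $i=h,\dots,1$ in turn, substitute $\beta_i$ for $a_i$. This does not change $\bar\varepsilon_1,\dots,\bar\varepsilon_{i-1}$ or $\alpha$. It turns $\bar\varepsilon_i$ into $(\beta_i\wedge\bar\beta_i)\vee(\beta_i\wedge\bar\beta_i)$, which we erase by two cuts. The result is an $\sSKSg$ proof of $\alpha$ of quadratic size.

Conversely, the substitution steps divide an $\sSKSg$ proof of $\alpha$ into $\SKSg$ derivations $\Phi_0,\dots,\Phi_h$, where $\Phi_{i-1}$ ends with some $\alpha_i$ and $\Phi_i$ begins with $\alpha_i\sigma_i$. For each variable $a$, put $a^{(h)}\equiv a$ and take fresh variables $a^{(0)},\dots,a^{(h-1)}$. A superscript $(i)$ on a formula or derivation means that each $a$ is renamed to $a^{(i)}$. For $i=h,\dots,1$, in this order, list the formulae
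\[
a^{(i-1)}\leftrightarrow(a\sigma_i)^{(i)}\qquad\text{for all variables $a$ of $\alpha_i$}.
\]
This is an extension list for $\alpha$: when $a^{(i-1)}$ is defined, $\alpha$ and the right-hand sides so far only contain superscripts $\ge i$. The list yields $\ell^{(i-1)}\to(\ell\sigma_i)^{(i)}$ by a fixed rule, for each literal $\ell$ of $\alpha_i$. By Remark~\ref{RemMono}(b) and Lemma~\ref{LemMain} with $\eta\equiv\ttt$, it then yields
\[
\alpha_i^{(i-1)}\to(\alpha_i\sigma_i)^{(i)}
\]
in polynomial size. Translate $\Phi_0^{(0)},\dots,\Phi_h^{(h)}$ by Theorem~\ref{ThToFrege}. The implications just derived link the end of each translation to the beginning of the next, and we obtain a polynomial-size $\xFr$ proof of $\alpha$. Theorem~\ref{ThExt} turns it into an $\xSKSg$ proof.
\end{proof}

\begin{corollary}\label{CorExt}
$\xSKSg$, $\sSKSg$, $\xFr$ and\/ $\sFr$ are p-equivalent.
\end{corollary}

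The translations behind Corollary~\ref{CorAtomic} work one step at a time, so the same result holds with $\SKS$ in place of $\SKSg$.

\section{Open Problems}\label{SectOpen}

Two questions raised in \cite{BG09} correspond to specific places in the proof. We know of no solution to either.

\subsection{Is Cocontraction Needed for Short Analytic Proofs?}

Theorem~\ref{ThUpper} obtains two copies of $\beta_k$ without $\cU$, by creating both and contracting their duals. Does $\KSg$ p-simulate $\KSg\cup\{\cU\}$ in general? See \cite{Das15} for cases where cocontraction can be removed cheaply.

\subsection{Is Cut Needed in the Presence of Substitution?}

Our proofs of Lemma~\ref{LemCopy} and Theorem~\ref{ThExtSub} use cuts. Extension and substitution remain p-equivalent in cut-free CoS \cite{Str12,NS15}, but whether those systems p-simulate $\sSKSg$ is reported as open in \cite{BGRS25}.

\section{Conclusion}

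Equality steps, inference inside a context and replacement of literals are all inequalities in one lattice order, and one table of subformula pairs proves them in Frege. Together with the short standard translations, this gives all the equivalences between CoS and Frege systems, including the one between extension and substitution. The exponential speedup needs only one derivation of six rule instances, repeated, and one induction on Gentzen proofs.

\end{document}
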